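\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}
\setlist{nosep}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\procdh}{\mathrm{procdh}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}
\title{A short proof of the procdh dimension bound}
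\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly and Saito showed that the procdh $\infty$-topos of a scheme with Noetherian underlying space and valuative dimension $d$ has homotopy dimension at most $2d$. We give an elementary proof. It uses no Riemann-Zariski spaces, no limits of topoi, no flattening theorem, and no previously known bound on a homotopy dimension.

As applications we recover hypercompleteness and the existence of enough points.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical way to bound the dimension of the Zariski, Nisnevich or cdh topos of a Noetherian scheme is due to Brown-Gersten and Voevodsky, \cite{BG73}, \cite{Voe10a}, \cite{Voe10b}. One solves a problem over larger and larger opens, raising the codimension of the complement by one at each step. The later results for non-Noetherian schemes rely instead on limit arguments and Riemann-Zariski spaces, \cite{CM21}, \cite{EHIK}.

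The procdh topology of Kelly and Saito, \cite{KS}, is a variant of the cdh topology which keeps all the infinitesimal neighbourhoods of the centre of a blowup. Their main theorem, which underlies their applications to $K$-theory and motivic cohomology, is the following, \cite[Thm.1.3]{KS}.

\begin{theo}[Theorem~\ref{theo:main}, Example~\ref{exam:sharp}] \label{theo:intro}
If $S$ is a qcqs scheme whose underlying space is Noetherian and whose valuative dimension is $d$, with $0 \leq d < \infty$, then the homotopy dimension of $\Shv_{\procdh}(\Sch_S, \cS)$ is at most $2d$. The bound is attained by a Noetherian scheme with $d = 1$.
\end{theo}

The proof in \cite{KS}, the only one known to us, takes the second route. It constructs a Nisnevich-Riemann-Zariski site and compares it with the procdh site by Raynaud-Gruson flattening, \cite{RG71}. It then applies two theorems of Clausen and Mathew, one on Nisnevich topoi and one on filtered colimits of sites, \cite[Thm.3.18, Cor.3.11]{CM21}.

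In this article we show that the classical route is enough. The apparent obstacle is that a procdh covering involves infinitely many thickenings $Z_m$, each of which may ask for a different closed subset to be removed. But after a modification only one $Z_m$ is needed, Lem.\ref{lemm:refine}. So we allow a modification in the inductive statement, and we measure codimension by a \emph{height} defined with valuations, which modifications cannot increase.

\begin{prop}[Proposition~\ref{prop:sections}]
An $n$-connective procdh sheaf has a section over some modification of some open containing all points of height $\leq n$.
\end{prop}

The only geometric input is that a modification of an \'etale $X$-scheme is dominated by the pullback of a modification of $X$, Prop.\ref{prop:dominate}. We deduce this from Cramer's rule and the valuative criterion of properness.

The other structural results of \cite{KS} follow quickly from the same lemmas.

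\begin{coro}[Proposition~\ref{prop:excision}, Corollary~\ref{coro:hyper}, Theorem~\ref{theo:points}]
For $S$ as in Theorem~\ref{theo:intro}, procdh excision, \v{C}ech descent and hyperdescent are equivalent, and $\Shv_{\procdh}(\Sch_S, \cS)$ is hypercomplete and has enough points.
\end{coro}

\subsection{Earlier work}

No result of \cite{KS} is used, but several ideas are borrowed. The final induction on $d$ in Theorem~\ref{theo:main} is Kelly and Saito's, and Example~\ref{exam:sharp} is a local form of their example. The shrinking of a Nisnevich square in Proposition~\ref{prop:sections} is Voevodsky's, \cite[\S 2]{Voe10b}, as is the method of Section~\ref{sec:excision}, \cite[\S 2]{Voe10a}.

For reduced schemes and separated \'etale morphisms, Proposition~\ref{prop:dominate} is due to Elmanto, Hoyois, Iwasa and Kelly, \cite[\S 2.2]{EHIK}. They also blow up a Fitting ideal, after two appeals to the flattening theorem which we avoid by working in charts. The use of Cramer's rule on such a blowup is classical, cf.\cite[\S 5.4]{RG71}.

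\subsection{Notation and conventions}

From now on $S$ is a scheme with Noetherian underlying space, and $\Sch_S$ is the category of finitely presented $S$-schemes. Every $X \in \Sch_S$ again has Noetherian underlying space, since a finitely generated algebra over a ring with Noetherian spectrum has Noetherian spectrum, \cite{OP68}. So opens of $X$ lie in $\Sch_S$, and locally closed subsets have finitely many generic points. Moreover, a quasi-coherent ideal of finite type on an open of $X$ extends to one on $X$, and every closed subset is the zero locus of such an ideal, \cite[01PF, 01PG]{Stacks}.

Sheaves take values in the $\infty$-category $\cS$ of spaces, and are defined by \v{C}ech descent. A sheaf $F$ is \emph{$n$-connective} if $\tau_{\leq n-1}F \simeq \ast$; for $n = -1$ this is no condition. \emph{Homotopy dimension $\leq d$} means that every $d$-connective sheaf has a global section. We use two formal facts.
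\begin{enumerate}
\item[(C1)] Let $F$ be $n$-connective with $n \geq 0$. Then the $T$ with $F(T) \neq \varnothing$ form a covering sieve. The restriction of $F$ to any $\Sch_T$ is $n$-connective, and the sheaf of paths between two points of $F(T)$ is $(n-1)$-connective, \cite[Prop.6.5.1.16, Prop.6.5.1.18]{HTT}.
\item[(C2)] In homotopy dimension $\leq d$, taking global sections lowers the connectivity of objects and morphisms by at most $d$, \cite[Lem.7.2.1.7]{HTT}.
\end{enumerate}

\section{The procdh topology}

In this section we recall the topology and explain how we argue by induction on its coverings.

\begin{defi}[{\cite[Def.1.1]{KS}}]
The \emph{procdh topology} on $\Sch_S$ is the coarsest one for which the following \emph{generating families} cover.
\begin{enumerate}
\item[(E)] The empty family on the empty scheme.
\item[(N)] $\{U \to X, V \to X\}$, with $U \subseteq X$ open and $V \to X$ \'etale and an isomorphism over $X \setminus U$.
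\item[(B)] $\{Z_m \to X\}_{m \geq 1} \sqcup \{Y \to X\}$, with $Z \subseteq X$ a finitely presented closed subscheme, $Z_m$ defined by the $m$th power of its ideal, and $Y \to X$ proper and an isomorphism over $X \setminus Z$.
\end{enumerate}
\end{defi}

Each type is stable under base change. Call a sieve on $X$ \emph{saturated} if it contains an $X$-scheme $T$ whenever it contains all members of some generating family on $T$. Write $\overline{R}$ for the smallest saturated sieve containing a sieve $R$.

\begin{lemm} \label{lemm:saturated}
A sieve $R$ on $X$ is covering if and only if $X \in \overline{R}$.
\end{lemm}

\begin{proof}
Let $f: Y \to X$ be a morphism. The sieves $f^*\overline{R}$ and $\{T \mid T \times_X Y \in \overline{f^*R}\}$ are saturated, and contain $f^*R$ and $R$ respectively. Hence $f^*\overline{R} = \overline{f^*R}$. It follows that the sieves with $X \in \overline{R}$ form a topology, and the generating families cover in it. Conversely, the $f$ for which $f^*R$ is covering form a saturated sieve containing $R$.
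\end{proof}

\section{Modifications}

This section contains the geometry. By a \emph{modification} we mean a proper morphism $Y \to X$ in $\Sch_S$ which is an isomorphism over a dense open whose preimage is also dense. Modifications are stable under composition and \'etale base change.

\begin{lemm} \label{lemm:refine}
Given a family of type \textup{(B)} on $X$, there is a modification $Y_1 \sqcup Y_2 \to X$ such that $Y_1 \to X$ factors through $Y$ and $Y_2 \to X$ factors through some $Z_m$.
\end{lemm}

\begin{proof}
Any open $D$ of any $T \in \Sch_S$ is a dense open subscheme of some finitely presented closed subscheme of $T$. Indeed, a finite type ideal with zero locus $\overline{D}$ is nilpotent on $D$, so a power of it will do.

Apply this to $D_1 = X \setminus Z$, viewed as an open of $Y$, to get $Y_1 \subseteq Y$. Apply it to $D_2 = X \setminus \overline{D_1}$ to get $Y_2 \subseteq X$. The ideal of $Z$ is nilpotent on $Y_2$, so $Y_2 \subseteq Z_m$ for some $m$. The morphism $Y_1 \sqcup Y_2 \to X$ is an isomorphism over $D_1 \sqcup D_2$, which is dense in both source and target.
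\end{proof}

\begin{coro} \label{coro:induction}
Let $\cP$ be a class of objects of $\Sch_X$ containing $\varnothing$ and a covering sieve of $X$. Suppose that $T \in \cP$ whenever
\begin{enumerate}
\item[\textup{(i)}] some modification of $T$ is in $\cP$, or
\item[\textup{(ii)}] both members of some family of type \textup{(N)} on $T$ are in $\cP$.
\end{enumerate}
Then $X \in \cP$.
\end{coro}

\begin{proof}
Let $R$ be the largest sieve contained in $\cP$. If $T$ has a generating family with members in $R$, then $T \in \cP$. For types (E) and (N) this is assumed. For type (B), Lemma~\ref{lemm:refine} and (ii) give $Y_1 \sqcup Y_2 \in \cP$, and then (i) applies. By base change the same holds for every object of $\Sch_T$, so $T \in R$. Thus $R$ is saturated and covering, and $X \in R$ by Lemma~\ref{lemm:saturated}.
\end{proof}

\begin{prop} \label{prop:dominate}
Let $V \to X$ be an \'etale morphism in $\Sch_S$ and $q: Y \to V$ a modification. Then there are a modification $X' \to X$ and a $V$-morphism $V \times_X X' \to Y$.
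\end{prop}

\begin{proof}
Let $D \subseteq V$ be a dense open over which $q$ is an isomorphism.

\emph{Step 1. Charts.} \'Etale morphisms are locally standard \'etale, \cite[02GT]{Stacks}. So we can cover $Y$ by finitely many affine opens $Y_i$ lying over affine opens
\[ V_i = \Spec B_i[1/g_i] \subseteq V, \qquad X_i = \Spec A_i \subseteq X, \]
with $B_i$ an $A_i$-algebra which is free of finite rank. Adding to $Y_i$ disjoint affine neighbourhoods of the generic points of $q^{-1}(V_i)$ that it misses, we can assume it is dense in $q^{-1}(V_i)$.

Then $D_i = q(Y_i \cap q^{-1}D)$ is a dense open of $V_i$. The finitely many generic points of $V_i \setminus D_i$ lie over non-minimal primes of $A_i$, as \'etale morphisms have discrete fibres. By prime avoidance, some $s_i \in A_i$ lies in all of these primes and in no minimal prime. Thus $V_i[1/s_i] \subseteq D$ and $Y_i[1/s_i] \cong V_i[1/s_i]$.

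Choose finitely many generators $y_{ij}$ of the $\OO(V_i)$-algebra $\OO(Y_i)$. After multiplying them by powers of $g_i$ and replacing $s_i$ by a power, each $s_iy_{ij}$ is the image of some $b_{ij} \in B_i$. Let $I_i \subseteq B_i$ be the ideal generated by $s_i$ and the $b_{ij}$, so that
\begin{equation} \label{equa:principal}
I_i\,\OO(Y_i) = s_i\,\OO(Y_i).
\end{equation}

\emph{Step 2. The blowup.} Let $J_i \subseteq A_i$ be the ideal of determinants of $I_i$, as in Lemma~\ref{lemm:cramer} below. It is finitely generated and contains a power of $s_i$. Extend it by the unit ideal on $X \setminus \overline{X_i}$, and then to a finite type ideal $\cJ_i$ on $X$. The zero locus of $\cJ_i$ contains no generic point.

Let $\tX \to X$ be the blowup of $\prod_i \cJ_i$, and put $\tV = V \times_X \tX$ and $\tV_i = V_i \times_X \tX$. The blowup is an isomorphism over a dense open $X^\circ$ with dense preimage, so generic points of $\tV$ lie over generic points of $V$ and of $X$. Each $\cJ_i$ becomes invertible on $\tX$, \cite[080A]{Stacks}. By Lemma~\ref{lemm:cramer}, for every $v \in \tV_i$ the ideal $I_i\OO_{\tV,v}$ is generated by a nonzerodivisor.

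\emph{Step 3. The morphism.} Let $\Omega_i \subseteq \tV_i$ be the open where $s_i$ generates this ideal. On $\Omega_i$ the function $s_i$ is a nonzerodivisor dividing every $b_{ij}$. So the homomorphism
\[ \OO(Y_i) \to \OO(V_i)[1/s_i] \to \OO(\Omega_i)[1/s_i] \]
lands in the subring $\OO(\Omega_i)$, and defines a $V$-morphism $\Omega_i \to Y$. The morphisms from $\Omega_i$ and $\Omega_k$ agree on $(\Omega_i \cap \Omega_k)[1/s_i]$, which lies over $D$. This open is schematically dense and $q$ is separated, so they agree on $\Omega_i \cap \Omega_k$.

To get $\tV \to Y$ we show that the $\Omega_i$ cover $\tV$. Given $v \in \tV$, choose a valuation ring $R$ and a morphism $\Spec R \to \tV$ sending the closed point to $v$ and the generic point to a generic point, \cite[00IA]{Stacks}. As $q$ is proper, $\Spec R \to V$ lifts to $Y$, hence to some $Y_i$. Then $v \in \tV_i$, and $I_iR = s_iR \neq 0$ by \eqref{equa:principal}. Write $s_i = ue$ with $e$ a generator of $I_i\OO_{\tV,v}$. Then $u$ is a unit in $R$, hence in $\OO_{\tV,v}$. That is, $v \in \Omega_i$.

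\emph{Step 4. Finite presentation.} If $S$ is Noetherian, take $X' = \tX$. In general $\tX$ is a cofiltered limit of proper, finitely presented $X$-schemes $X_\lambda$ along closed immersions, \cite[09ZR]{Stacks}. For large $\lambda$ the immersion $\tX \to X_\lambda$ is surjective, as the spaces are Noetherian. It is also eventually an isomorphism over $X^\circ$, as it is finitely presented there. Finally, $\tV \to Y$ eventually factors through $V \times_X X_\lambda$, as $q$ is finitely presented, \cite[01ZC]{Stacks}. Take $X' = X_\lambda$ for such a $\lambda$.
\end{proof}

It remains to supply the linear algebra for Step 2.

\begin{lemm} \label{lemm:cramer}
Let $B$ be an $A$-algebra which is free of rank $r$, and $I \subseteq B$ a finitely generated ideal. Let $J \subseteq A$ be generated by the $\det(c_1, \dots, c_r)$ with $c_k \in I$, computed in a basis of $B$. The formation of $J$ commutes with base change in $A$. If $J$ is invertible and $B$ is \'etale over $A$ at a prime $\q$, then $IB_\q$ is generated by a nonzerodivisor.
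\end{lemm}

\begin{proof}
The first claim is multilinearity. For the second we can assume $A$ is local. Then $J$ is generated by a single determinant $\delta = \det(c_1, \dots, c_r)$, which is a nonzerodivisor. For $c \in B$, Cramer's rule reads
\[ \delta c = \sum_k \det(c_1, \dots, c_{k-1}, c, c_{k+1}, \dots, c_r)\, c_k. \]
Taking $c = 1$ gives $\delta \in I$. For $c \in I$ the coefficients are divisible by $\delta$, which we can cancel. So $c_1, \dots, c_r$ is an $A$-basis of $I$.

Choose $g \notin \q$ with $C = B[1/g]$ \'etale over $A$. Then $IC$ is flat over $A$. As $C$ is a direct factor of $C \otimes_A C$, the $C$-module $IC$ is a direct summand of $C \otimes_A IC$, so it is flat over $C$. Thus $IB_\q$ is finite and flat over the local ring $B_\q$, hence free, \cite[00NZ]{Stacks}. It contains $\delta$, and a nonzero free ideal has rank one.
\end{proof}

\section{Excision} \label{sec:excision}

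In this section we check that sections can be glued along generating families. A presheaf $F$ satisfies \emph{excision} if $F(\varnothing) \simeq \ast$ and, for families of type (N) and (B) respectively,
\begin{align*}
F(X) &\xrightarrow{\ \sim\ } F(U) \times_{F(U \times_X V)} F(V), \\
F(X) &\xrightarrow{\ \sim\ } {\lim}_m F(Z_m) \times_{\lim_m F(Z_m \times_X Y)} F(Y).
\end{align*}

\begin{prop} \label{prop:excision}
A presheaf is a procdh sheaf if and only if it satisfies excision.
\end{prop}

Theorem~\ref{theo:intro} needs only the forward implication.

\begin{proof}
($\Rightarrow$) In case (N) put $A = U$ and $Y = V$. In case (B) let $A$ be the subpresheaf $\bigcup_m Z_m$ of $X$. The pushout of presheaves $Q = A \sqcup_{A \times_X Y} Y$ is a presheaf of sets, because $A \times_X Y \to Y$ is injective. The right hand sides above are $\Map(Q, F)$, so it suffices to show that $Q \to X$ is locally bijective.

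It is locally surjective since the family covers. Suppose $p, p' \in Q(T)$ have the same image in $X(T)$. If the image is in $A(T)$ then $p = p'$. Otherwise they are $X$-morphisms $T \to Y$; let $T_0$ be their equaliser. In case (N) it is an open containing every point not over $U$. In case (B) it is a finitely presented closed subscheme containing the open $T \times_X (X \setminus Z)$. So $T_0$ together with $T \times_X U$, resp.\ the $T \times_X Z_m$, is a generating family, and $p = p'$ on each member.

($\Leftarrow$) Let $R$ be a covering sieve on $X$. The presheaf
\[ G(T) = \Map(R \times_X T, F) = {\lim}_{T' \in R} F(T' \times_X T) \]
on $\Sch_X$ satisfies excision because $F$ does. So the $T$ for which $F \to G$ is an equivalence on all of $\Sch_T$ form a saturated sieve. This sieve contains $R$, and therefore $X$, Lem.\ref{lemm:saturated}.
\end{proof}

\section{Homotopy dimension}

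\subsection{Heights}

\begin{defi}
The \emph{height} $h_X(x)$ of a point $x \in X$ is the supremum of the ranks of the valuation rings with centre $x$ whose fraction field is the residue field of a generic point of $X$. Thus the \emph{valuative dimension} is $\dim_v X = \sup_x h_X(x)$. An open of $X$ is \emph{$n$-dense} if it contains all points of height $\leq n$.
\end{defi}

Heights do not change on passing to an open, so an $n$-dense open of an $n$-dense open is $n$-dense.

\begin{lemm} \label{lemm:height}
Let $X \in \Sch_S$, and let $f: Y \to X$ in $\Sch_S$ be \'etale or a modification.
\begin{enumerate}
\item We have $h_Y(y) \leq h_X(f(y))$ for all $y \in Y$.
\item If $x' \neq x$ is a specialisation of $x$, then $h_X(x') \geq h_X(x) + 1$.
\item If $Z \subseteq X$ is a nowhere dense closed subscheme, then $h_Z + 1 \leq h_X$ on $Z$.
\item Every $n$-dense open $Y_0 \subseteq Y$ contains the preimage of an $n$-dense open of $X$.
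\item If $\dim_v S$ is finite then so is $\dim_v X$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a field extension $L/K$ and a valuation ring $R$ of $L$ one has, \cite[Ch.VI, \S 10.3]{Bou},
\begin{equation} \label{equa:rank}
\rk(R \cap K) \leq \rk R \leq \rk(R \cap K) + \operatorname{tr.deg}(L/K).
\end{equation}
This gives (1), since $f$ sends generic points to generic points with finite residue extensions. Next, if $R$ is a valuation ring of $k(x)$ with centre $x'$, then
\begin{equation} \label{equa:compose}
h_X(x') \geq h_X(x) + \rk R.
\end{equation}
To see this, take any valuation ring $R_1$ occurring in the definition of $h_X(x)$, extend $R$ to the residue field of $R_1$, and form the composite valuation ring. It has centre $x'$ and rank at least $\rk R_1 + \rk R$.

In (2) such an $R$ exists and has positive rank. Part (3) follows from \eqref{equa:compose}, as $h_X \geq 1$ at the generic points of $Z$ by (2). For (4), remove from $X$ the closure of $f(Y \setminus Y_0)$. Each removed point is a specialisation of the image of one of the finitely many generic points of $Y \setminus Y_0$, so it has height $> n$ by (1) and (2). For (5), by \eqref{equa:compose} a valuation ring of any residue field of $S$ with centre on $S$ has rank $\leq \dim_v S$. Now apply \eqref{equa:rank} at the generic points of $X$.
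\end{proof}

\subsection{Homotopy dimension}

\begin{prop} \label{prop:sections}
Let $X \in \Sch_S$, let $n \geq -1$, and let $F$ be an $n$-connective sheaf on $\Sch_X$. Then $F$ has a section over some modification of some $n$-dense open of $X$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $X$ and $F$ at once. For $n = -1$ take the empty open. For $n \geq 0$, let $\cP$ be the class of $T \in \Sch_X$ such that $F$ has a section over a modification of an $n$-dense open of $T$. It contains $\varnothing$, and a covering sieve by (C1). It contains $T$ if it contains an $n$-dense open of $T$. By Lemma~\ref{lemm:height}(4), it also contains $T$ if it contains a modification of $T$.

By Corollary~\ref{coro:induction}, it remains to take a family $\{U \to T,\ j: V \to T\}$ of type (N) with $U, V \in \cP$, and to show that $T \in \cP$.

Apply Lemma~\ref{lemm:height}(4) and then Proposition~\ref{prop:dominate} to the \'etale morphism $U \sqcup V \to T$. After replacing $T$ by a modification of an $n$-dense open, and pulling back the family, we can assume that there are sections $s \in F(U)$ and $t \in F(V)$.

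Put $W = j^{-1}(U)$. The sheaf of paths from $s|_W$ to $t|_W$ is $(n-1)$-connective. By induction, $s$ and $t$ are joined by a path over a modification $W'$ of an $(n-1)$-dense open $W_0 \subseteq W$.

Let $C$ be the closure of $W \setminus W_0$ in $V$. Each point of $C \setminus W$ is a proper specialisation of a point of $W \setminus W_0$, so it has height $> n$, Lem.\ref{lemm:height}(2). Since $j$ identifies $V \setminus W$ with $T \setminus U$, the set $j(C \setminus W)$ is closed in $T$. Put
\[ T_0 = T \setminus j(C \setminus W), \qquad V_0 = V \setminus C. \]
Then $T_0$ is $n$-dense in $T$, Lem.\ref{lemm:height}(1). The family $\{U \to T_0, V_0 \to T_0\}$ is of type (N), and $U \times_{T_0} V_0 = W_0$.

Proposition~\ref{prop:dominate} gives a modification $T' \to T_0$ such that $W_0 \times_{T_0} T' \to W_0$ factors through $W'$. So after base change to $T'$, the sections $s$ and $t|_{V_0}$ are joined by a path over the whole overlap. They glue to a point of $F(T')$, Prop.\ref{prop:excision}. Hence $T \in \cP$.
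\end{proof}

\begin{theo} \label{theo:main}
Let $S$ have Noetherian underlying space and valuative dimension $\leq d$, where $0 \leq d < \infty$. Then every $2d$-connective procdh sheaf $F$ on $\Sch_S$ has a global section. In other words, the homotopy dimension is at most $2d$.
\end{theo}

\begin{proof}
The only $d$-dense open of $S$ is $S$ itself. So Proposition~\ref{prop:sections} gives a modification $Y \to S$ with $F(Y) \neq \varnothing$. Choose a finitely presented closed subscheme $Z \subseteq S$ outside which it is an isomorphism, with $Z$ and its preimage nowhere dense. Put $E_m = Z_m \times_S Y$.

We use induction on $d$. If $d = 0$ then $Z$ is empty by Lemma~\ref{lemm:height}(3), and $Y = S$. If $d > 0$, the same lemma shows that $Z_m$ and $E_m$ have valuative dimension $\leq d-1$. By induction and (C2), the spaces $F(Z_m)$ and $F(E_m)$ are $2$-connective, that is, simply connected. The limit of a tower of simply connected spaces is nonempty, and it is connected by the Milnor sequence, \cite[IX.3.1]{BK72}. So by Proposition~\ref{prop:excision},
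\[ F(S) \simeq {\lim}_m F(Z_m) \times_{\lim_m F(E_m)} F(Y) \]
is a fibre product of nonempty spaces over a connected space. Hence it is nonempty.
\end{proof}

\subsection{Hypercompleteness}

\begin{coro} \label{coro:hyper}
If $\dim_v S$ is finite, every procdh sheaf $F$ on $\Sch_S$ is the limit of its Postnikov tower. In particular, $\Shv_{\procdh}(\Sch_S, \cS)$ is hypercomplete, and \v{C}ech descent is equivalent to hyperdescent.
\end{coro}

\begin{proof}
Each $X \in \Sch_S$ has finite valuative dimension, Lem.\ref{lemm:height}(5). By Theorem~\ref{theo:main} and (C2), the connectivity of $F(X) \to (\tau_{\leq n}F)(X)$ tends to infinity with $n$. This proves the first claim. Limits of truncated sheaves are hypercomplete, and hypercomplete sheaves satisfy hyperdescent, \cite[Thm.6.5.3.12]{HTT}.
\end{proof}

\subsection{Sharpness}

We now show that the bound is attained for $d = 1$. Call a pro-object $P = (P_\lambda)$ of $\Sch_S$ \emph{local} if, for every generating family on any $X$, each morphism $P \to X$ lifts to some member of the family.

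\begin{lemm} \label{lemm:local}
If $P$ is local, then $F(P) = \colim_\lambda F(P_\lambda)$ is unchanged by sheafification of the presheaf $F$. Hence $F \mapsto F(P)$ is a fibre functor on sheaves.
\end{lemm}

\begin{proof}
The functor preserves colimits and finite limits of presheaves, so it suffices to show that $R(P) = X(P)$ for every covering sieve $R$ on any $X$. The $X$-schemes $T$ for which $T(P) \to X(P)$ lands in $R(P)$ form a saturated sieve containing $R$. Now use Lemma~\ref{lemm:saturated}.
\end{proof}

\begin{exam}[{cf.\cite[\S 7.5]{KS}}] \label{exam:sharp}
Let $S = \Spec k[[x,y]]/(xy)$ for a field $k$, let $Z$ be its reduced closed point, and let $Y = \Spec k[[x]] \sqcup \Spec k[[y]]$. Then $\dim S = \dim_v S = 1$, and
\[ E_m = Z_m \times_S Y = \Spec k[x]/(x^m) \sqcup \Spec k[y]/(y^m). \]
Define a subpresheaf $M$ of the constant presheaf $\ZZ$ as follows. If $y$ is zero and $x$ is nilpotent on $T$, put $M(T) = 2^m\ZZ$ with $m$ minimal such that $x^m = 0$. Otherwise put $M(T) = 0$. The sheafification $F$ of $T \mapsto K(M(T), 2)$ is $2$-connective.

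Spectra of Artinian local rings and of complete discrete valuation rings are local in the above sense. They lift along families of type (N) because they are henselian. For type (B), an Artinian local scheme lands in $X \setminus Z$ or in some $Z_m$, and a valuation ring either lands in $Z$ or lifts to $Y$ by properness.

So Lemma~\ref{lemm:local}, applied to connected components, gives $F(Y) \simeq F(Z_m) \simeq \ast$ and $F(E_m) \simeq K(2^m\ZZ, 2)$ for $m \geq 2$. By excision $F(S) \simeq \lim_m K(2^m\ZZ, 1)$, and therefore
\[ \pi_0F(S) \cong {\lim}^1_m\, 2^m\ZZ \cong \ZZ_2/\ZZ \neq 0. \]
If the homotopy dimension were $\leq 1$, then $F(S)$ would be connected by (C2). So it is exactly two. This completes the proof of Theorem~\ref{theo:intro}.
\end{exam}

\section{Application to fibre functors}

In this section we show that Proposition~\ref{prop:dominate} also replaces the other use of Riemann-Zariski spaces in \cite{KS}. For sheaves of sets, their assumption of finite Krull dimension is not needed.

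\begin{theo} \label{theo:points}
Let $S$ have Noetherian underlying space. The topos of procdh sheaves of sets on $\Sch_S$ has enough points. If $\dim_v S$ is finite, so does $\Shv_{\procdh}(\Sch_S, \cS)$.
\end{theo}

\begin{proof}
We claim that for every non-covering sieve $R$ on any $X$, there are a local $P$ and a morphism $P \to X$ not factoring through $R$. Granting this, the fibre functors of Lemma~\ref{lemm:local} detect effective epimorphisms. Applying that to iterated diagonals, a morphism which they all invert is $\infty$-connective. Such a morphism is invertible for sheaves of sets, and also for sheaves of spaces when Corollary~\ref{coro:hyper} applies.

To prove the claim we can assume $R$ is saturated, Lem.\ref{lemm:saturated}. Replace $X$ by a finitely presented closed subscheme not in $R$ with minimal support. Then $R$ contains all nowhere dense finitely presented closed subschemes. Being saturated, it contains no modification $X'$ of $X$.

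Let $N(X')$ be the set of $x \in X'$ such that $\Spec k(x)$ lifts to no \'etale $X'$-scheme in $R$. A lift spreads out to a dense open of the reduced closure of $x$. So $N(X')$ is closed in the constructible topology, hence compact Hausdorff.

It is also nonempty. Take a maximal open $U \subsetneq X'$ in $R$ and a generic point $x$ of $X' \setminus U$. If $x \notin N(X')$, some \'etale $V \to X'$ in $R$ has a section $\sigma$ over an open neighbourhood $C$ of $x$ in the reduced scheme $X' \setminus U$. Then $U$ and the open $(V \times_{X'} U) \cup \sigma(C)$ of $V$ form a family of type (N) on $U \cup C$. This contradicts maximality.

The category of modifications of $X$ is cofiltered: it has equalisers, and Lemma~\ref{lemm:refine} applied to a fibre product gives a common refinement. Its morphisms preserve the sets $N(X')$, so by compactness there is a compatible family of points $x_{X'} \in N(X')$. Consider the cofiltered category of triples $(X', V, v)$, with $V \to X'$ \'etale in $\Sch_S$ and $v$ a lift of $\Spec k(x_{X'})$ to $V$. Let $P$ be the pro-object formed by the $V$. None of them is in $R$, so $P \to X$ does not factor through $R$.

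Finally, $P$ is local. Take a triple and a generating family on $V$. It is not of type (E), as $V \neq \varnothing$. For type (N), the point $v$ lifts to a member, which gives a finer triple. For type (B), Lemma~\ref{lemm:refine} and Proposition~\ref{prop:dominate} give a modification $X'' \to X'$ such that $V \times_{X'} X''$ is a disjoint union of two opens, each mapping to a member of the family. The one containing the point induced by $v$ gives a finer triple.
\end{proof}

\end{document}
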